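# The price is the privacy loss: a short proof that the exponential mechanism is truthful

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Kannan proved that the exponential mechanism for social welfare, with an explicit price, is incentive compatible and individually rational. Their proof first solves a variational problem over all outcome distributions and then applies the VCG argument. We give a self-contained proof of a few lines that needs neither step. Up to scale, an agent's price is her expected privacy loss. Her utility is therefore the expected logarithm of a random variable whose mean she cannot change, and bidding truthfully makes that variable constant. The same proof covers arbitrary priors and continuous ranges.

## 1. The theorem

There are $n$ agents and a finite set $R$ of outcomes. Valuations and bids are functions $R\to[0,1]$. Let $\epsilon>0$ be the privacy parameter, and put $t=\epsilon/2$.

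Fix an agent $i$ with true valuation $v$. Fix arbitrary bids of the other agents, and let $c$ be their sum. If agent $i$ bids $b$, the exponential mechanism [MT07] draws the outcome from the distribution

$$x_b(r)\;\propto\; e^{t(c(r)+b(r))}.$$

Write $\mathbb E_b$ for expectation under $x_b$. Huang and Kannan charge the agent

$$p(b)=-\mathbb E_b[c]-\frac1t\,S(x_b)+\frac1t\ln\sum_{r\in R}e^{tc(r)},\tag{1}$$

where $S(x_b)=-\mathbb E_b[\ln x_b]$ is the Shannon entropy. This is the mechanism in Figure 1 of [HK12], with all valuations in that figure read as reported valuations. The agent's expected utility is

$$u(b)=\mathbb E_b[v]-p(b).$$

**Theorem 1** ([HK12, Theorem 2]). *The mechanism is incentive compatible and individually rational. That is, $u(v)\ge u(b)$ for every bid $b$, and $u(v)\ge0$.*

## 2. Previous proofs and what is new

I know of two routes to Theorem 1.

**The variational route.** The proof in [HK12] has four steps.

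1. For an arbitrary distribution $\nu$ on $R$, rewrite its free energy as a Kullback–Leibler divergence from the Gibbs measure plus a log-partition term.
2. Invoke nonnegativity of that divergence. Conclude that the exponential mechanism maximizes welfare plus scaled entropy over all $\nu$.
3. Apply the VCG argument: the agent's utility equals this objective, up to a term that does not depend on her bid.
4. For individual rationality, check that the zero bid has price zero and compare with it.

Pai and Roth [PR13, §5.1] explain step 3 as VCG with an extra player who values entropy. The simplest complete proof I know is the version of Ng, Yang-Zhao and Cadogan-Cowper [NYC24, §3.3]. It keeps steps 1–3 and replaces step 4 by a comparison of two log-partition functions.

**The convex-analytic route.** One can instead prove that the allocation rule is cyclically monotone and recover the prices from Rochet's theorem [Roc87]. Huang and Kannan mention this in their Remark 2, and Soumalias, Curry and Seuken [SCS24] use it for a softmax allocation rule. Relatedly, Frongillo and Kash [FK12] obtain the exponential-weights mechanism from the logarithmic scoring rule through a general duality theorem.

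**What is new.** The contribution is a direct proof of the same theorem, with the same prices. It compares the outcome distribution with $x_0$, the distribution when the agent bids zero. Two cancellations then do the work:

- The three terms of the price (1) collapse to one expected log-likelihood ratio. After this, the other agents, the entropy and the log-partition term do not appear again.
- The agent's utility becomes the expected logarithm of a variable whose mean does not depend on her bid.

The proof has no lemmas. It does not identify an objective that the mechanism maximizes, and it uses no free-energy decomposition, cited property of divergences, VCG argument or characterization of truthfulness. Both conclusions come from one computation. The only analytic fact used is $\ln y\le y-1$ for $y>0$.

**Credit.** The ingredients are classical. The second cancellation is the importance-sampling identity, which also underlies the analysis of Kelly betting [Kel56]. Log-ratio payments appear in Hanson's market scoring rule [Han03]. The last line of the proof is Pólya's argument for the AM–GM inequality [Ste04, Ch. 2], which is also a standard way to prove that divergence is nonnegative. I claim no new inequality. The simplification lies in reaching that line directly from the definition of the price.

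## 3. The proof

Since $\ln x_0=tc-\ln\sum_r e^{tc(r)}$, the price (1) is

$$p(b)=\frac1t\,\mathbb E_b\Big[\ln\frac{x_b}{x_0}\Big].\tag{2}$$

Hence

$$t\,u(b)=\mathbb E_b[\ln Y_b],\qquad\text{where}\quad Y_b=\frac{x_0\,e^{tv}}{x_b}.$$

The mean of $Y_b$ is the same for every bid:

$$\mathbb E_b[Y_b]=\sum_{r}x_0(r)\,e^{tv(r)}=:K.\tag{3}$$

The truthful bid makes $Y_v$ constant, because $x_v\propto x_0e^{tv}$. By (3), that constant is $K$. So $t\,u(v)=\ln K$, which is nonnegative because $v\ge0$ gives $K\ge1$. Finally, by $\ln y\le y-1$,

$$t\,u(b)-t\,u(v)=\mathbb E_b\Big[\ln\frac{Y_b}{K}\Big]\le\mathbb E_b\Big[\frac{Y_b}{K}-1\Big]=0.\qquad\blacksquare$$

The quantity $\ln(x_b(r)/x_0(r))$ in (2) is the *privacy loss* at outcome $r$ between bidding $b$ and staying out. This explains the title.

## 4. Complements

The proof of Theorem 1 is complete, and nothing in this section is needed for it.

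### 4.1 Priors, continuous ranges and costs

Huang and Kannan state three extensions and omit their proofs: continuous ranges, arbitrary priors (their Corollary 6), and incentive compatibility in procurement auctions. The proof above gives all three.

**Theorem 2.** *Let $\mu$ be a finite nonzero measure on a measurable space $R$. Let valuations and bids be bounded measurable real functions. Draw the outcome with $\mu$-density $x_b\propto e^{t(c+b)}$, and charge the price (2). Then $u(v)\ge u(b)$, with equality exactly when $b-v$ is constant $\mu$-almost everywhere. If $v\ge0$, then $u(v)\ge0$.*

*Proof.* Each $x_b$ is bounded above and bounded away from zero, so all the expectations in Section 3 are finite. Repeat that proof, replacing the sum in (3) by an integral against $\mu$. The hypothesis $v\ge0$ was used only to get $K\ge1$.

Equality holds in $\ln y\le y-1$ only at $y=1$. So $u(b)=u(v)$ exactly when $Y_b$ is constant almost everywhere. Since $Y_b\propto e^{t(v-b)}$, this is the stated condition. ∎

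Finiteness of $\mu$ is no restriction. With bounded bids, the density cannot be normalized otherwise.

### 4.2 The remaining inequality is inherent

Theorem 1 contains the weighted AM–GM inequality, even when there is only one agent.

To see this, let $w$ be a positive probability vector on a finite set $R$, and let $a:R\to(0,\infty)$. Set

$$b=\frac{\ln w+\alpha}{t},\qquad v=\frac{\ln(wa)+\beta}{t}.$$

Choose the constants $\alpha,\beta$ to make the numerators nonnegative. Then choose $t$ large enough that $b,v\le1$. With one agent, $c=0$, so $x_0$ is uniform, $x_b=w$, and $Y_b=e^\beta a/|R|$. The assertion $u(b)\le u(v)$ becomes

$$\sum_r w(r)\ln a(r)\le\ln\sum_r w(r)a(r).$$

Every proof of Theorem 1 therefore proves weighted AM–GM. Section 3 spends one line on that inequality, and its other steps toward incentive compatibility are substitutions of definitions.

### 4.3 Identity (3) says more than truthfulness in expectation

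Return to finite $R$. Suppose that, when outcome $r$ is drawn, the agent pays her scaled *realized* privacy loss $t^{-1}\ln(x_b(r)/x_0(r))$. This payment may be negative. By (2), its expectation is the Huang–Kannan price.

**Corollary 3.** *Under this payment rule, let the agent maximize $\mathbb E_b[\varphi(U_b)]$, where $U_b$ is her value minus her payment.*

1. *If $\varphi(z)=g(e^{tz})$ with $g$ concave on $(0,\infty)$, then truthful bidding is dominant. This includes every nondecreasing concave $\varphi$, and also the risk-seeking utilities $\varphi(z)=e^{\lambda z}$ with $0<\lambda\le\epsilon/2$.*
2. *If $\varphi(z)=e^{\lambda z}$ with $\lambda>\epsilon/2$, then every bid $b$ with $b-v$ nonconstant is strictly better than the truth.*

*Proof.* We have $e^{tU_b}=Y_b$. For concave $g$, Jensen's inequality and (3) give

$$\mathbb E_b[g(Y_b)]\le g(K)=\mathbb E_v[g(Y_v)].$$

The examples in part 1 correspond to $g(y)=\varphi(t^{-1}\ln y)$ and $g(y)=y^{\lambda/t}$, which are concave under the stated conditions.

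If $\lambda>t$, then $y^{\lambda/t}$ is strictly convex. The inequality then reverses, and it is strict whenever $Y_b\propto e^{t(v-b)}$ is nonconstant. ∎

This payment rule is what the general transformation of Dughmi and Peres [DP12] produces from (1), so the risk-averse case also follows from their theorem together with Theorem 1. The risk-seeking range and its sharp threshold $\epsilon/2$ come from (3). Like Theorem 1, the corollary concerns payments before any noise is added to make them private.

## References

- **[DP12]** S. Dughmi and Y. Peres. Mechanisms for risk averse agents, without loss. arXiv:1206.2957.
- **[FK12]** R. Frongillo and I. Kash. General truthfulness characterizations via convex analysis. arXiv:1211.3043.
- **[Han03]** R. Hanson. Combinatorial information market design. *Information Systems Frontiers* 5 (2003), 107–119.
- **[HK12]** Z. Huang and S. Kannan. The exponential mechanism for social welfare: private, truthful, and nearly optimal. *FOCS* 2012. arXiv:1204.1255.
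- **[Kel56]** J. L. Kelly, Jr. A new interpretation of information rate. *Bell System Technical Journal* 35 (1956), 917–926.
- **[MT07]** F. McSherry and K. Talwar. Mechanism design via differential privacy. *FOCS* 2007.
- **[NYC24]** K. S. Ng, S. Yang-Zhao and T. Cadogan-Cowper. The problem of social cost in multi-agent general reinforcement learning: survey and synthesis. arXiv:2412.02091.
- **[PR13]** M. Pai and A. Roth. Privacy and mechanism design. arXiv:1306.2083.
- **[Roc87]** J.-C. Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics* 16 (1987), 191–200.
- **[SCS24]** E. Soumalias, M. J. Curry and S. Seuken. Truthful aggregation of LLMs with an application to online advertising. arXiv:2405.05905.
- **[Ste04]** J. M. Steele. *The Cauchy–Schwarz Master Class*. Cambridge University Press, 2004.
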